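# A short proof of homogenization for nonconvex integrals with convex growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Anza Hafsa and Mandallena on periodic homogenization of nonconvex, possibly infinite-valued integrands with convex growth. The lower bound comes from one pointwise inequality, integrated over all translates of a small cube. It needs no limit measure and no subadditive theorem. The upper bound needs no relaxation step, because the relaxed density in the theorem equals the cell formula. A small modification weakens the hypothesis $p>d$ to $p>d-1$.

## 1. Introduction

### The theorem

Let $1<p<\infty$ and $Y=(0,1)^d$. Let $\mathbb M$ be the space of real $m\times d$ matrices, and let $\Omega\subset\mathbb R^d$ be a bounded open set with Lipschitz boundary. Sobolev maps take values in $\mathbb R^m$.

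Let $G:\mathbb M\to[0,\infty]$ be convex, put $\mathbb G=\{G<\infty\}$ and $D=\operatorname{int}\mathbb G$, and assume $0\in D$. Let $W:\mathbb R^d\times\mathbb M\to[0,\infty]$ be Borel and $\mathbb Z^d$-periodic in its first variable. Assume that there are $c,\alpha,\beta>0$ and a positive $\mathbb Z^d$-periodic function $a\in L^1_{\rm loc}(\mathbb R^d)$ such that

$$W(x,\xi)\ge c|\xi|^p,\tag{A1}$$

$$\alpha G(\xi)\le W(x,\xi)\le\beta(1+G(\xi)),\tag{A2}$$

$$\limsup_{t\uparrow1}\ \sup_{x\in\mathbb R^d,\ \xi\in\mathbb G}\frac{W(x,t\xi)-W(x,\xi)}{a(x)+W(x,\xi)}\le0 .\tag{A3}$$

Condition (A3) is called periodic *radial uniform upper semicontinuity* (ru-usc). Neither $W$ nor $G$ is assumed lower semicontinuous.

A map in $W^{1,\infty}(A)$ is *piecewise affine* if its gradient is constant on each of finitely many disjoint open sets that cover $A$ up to a null set. Define

$$I_\varepsilon(u)=\int_\Omega W(x/\varepsilon,\nabla u)\,dx,$$

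$$H(\xi)=\inf\Big\{\int_YW(ky,\xi+\nabla\psi(y))\,dy:\ k\in\mathbb N,\ \psi\in W^{1,p}_0(Y)\Big\},\tag{1}$$

$$\mathcal ZH(\xi)=\inf\Big\{\int_YH(\xi+\nabla\phi)\,dy:\ \phi\text{ piecewise affine},\ \phi=0\text{ on }\partial Y\Big\}.$$

Thus $H$ is the usual cell formula $\mathcal HW$, rescaled from $kY$ to $Y$. For a function $L$ on $\mathbb M$, write $\widehat L(\xi)=\liminf_{t\uparrow1}L(t\xi)$. The set $\Omega$ is *strongly star-shaped* if there is $x_0\in\Omega$ such that $\overline\Omega-x_0\subset\lambda(\Omega-x_0)$ for all $\lambda>1$.

**Theorem** ([2, Theorem 2.1]). *Let $u\in W^{1,p}(\Omega)$.*

*(i) If $p>d$, $u_\varepsilon\in W^{1,p}(\Omega)$ and $u_\varepsilon\to u$ in $L^p$, then*
$$\liminf_{\varepsilon\to0}I_\varepsilon(u_\varepsilon)\ge\int_\Omega\widehat H(\nabla u)\,dx.$$

*(ii) If $\Omega$ is strongly star-shaped, there are $u_\varepsilon\in W^{1,p}(\Omega)$ with $u_\varepsilon\to u$ in $L^p$ and*
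$$\limsup_{\varepsilon\to0}I_\varepsilon(u_\varepsilon)\le\int_\Omega\widehat{\mathcal ZH}(\nabla u)\,dx.$$

Part (ii) is asserted, and will be proved, for every $p>1$.

### Earlier results and proofs

Braides [5] and Müller [11] proved homogenization with density (1) under $p$-growth. Müller also treated convex integrands with finite convex growth when $p>d$. I know of three treatments of the nonconvex, infinite-valued case above.

- **Anza Hafsa and Mandallena [2]** prove (i) by the blow-up method of Fonseca and Müller [10]. They take a weak-$*$ limit of the energy measures, decompose and differentiate it, and apply the Akcoglu–Krengel subadditive theorem. For (ii) they pass through $\mathcal ZH$, using a Vitali covering, Fonseca's continuity theorem [9], and an extension theory for ru-usc functions.
- **Anza Hafsa, Mandallena and Zorgati [3]** treat a class of quasiconvex growth functions on Lipschitz domains, for $p>d$. They keep the localization and the subadditive theorem. Their upper bound builds a measure from local Dirichlet problems and differentiates it.
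- **Duerinckx and Gloria [6]** treat random integrands with an $x$-dependent convex bound, for $p>d$. They first homogenize the convex bound, and then use blow-up and relaxation.

For convex finite-valued integrands, Ruf and Schäffner [13] reached $p>d-1$. The papers [3, 6, 13] cover settings that are not considered here.

### What is new

Sections 2–4 prove the whole theorem. There are three simplifications.

1. **Averaging replaces the differentiation of measures.** We bound $H(t\nabla u(x))$ by a weighted average of the energy over a cube at $x$, and integrate in $x$. Tonelli's theorem shows that the cut-off layers cost only a multiple of their volume fraction. The side of the cube is an integer multiple of $\varepsilon$, so (1) applies directly and no subadditive theorem is needed.
2. **There is no relaxation step.** A single inequality, (5) below, shows both that $\mathcal ZH=H$ everywhere and that $H$ is continuous on $D$. This removes the Vitali covering and Fonseca's theorem. In [2], the weaker identity $\widehat{\mathcal ZH}=\widehat H$ is deduced from the finished theorem, for $p>d$.
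3. **The theory of ru-usc functions reduces to one substitution**, which gives (4) below.

Section 5, which is not needed for the theorem, extends (i) to $p>d-1$. I am not aware of an earlier proof of this extension for nonconvex $W$ under (A1)–(A3).

Several ingredients are borrowed. The tiling in Lemma 1 and the approximation by dilation and mollification are classical [7, 11]. We rescale at points of differentiability as in [10], and split the cut-off gradient with weights $t$ and $1-t$ as in [2]. Writing an energy as an average of local energies is an idea used for other problems by Alberti and Müller [1] and by Sandier and Serfaty [14].

Besides basic integration theory, mollification and piecewise affine interpolation, the proof uses only the following textbook facts.

- $G$ is continuous on $D$, and $t\overline{\mathbb G}\subset D$ for $0\le t<1$ [12, Theorems 10.1 and 6.1].
- If $p>d$, then $W^{1,p}(\Omega)$ embeds compactly in $C(\overline\Omega)$. Its elements are differentiable a.e., with derivative equal to the weak gradient [8, Chapter 5].

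## 2. The cell formula

**Jensen's inequality.** On a probability space, the mean of an integrable map with values in a convex set $E\subset\mathbb R^N$ lies in $E$, whether or not $E$ is closed. Indeed, otherwise some hyperplane through the mean has $E$ on one side. The map then takes its values a.e. in that hyperplane, and induction on $N$ gives a contradiction.

Applied to the epigraph of $G$, this shows that $G(\int\Phi)\le\int f$ whenever $\Phi$ and $f$ are integrable and $G(\Phi)\le f$. Together with (A2) and the choice $\psi=0$ in (1), it gives

$$\alpha G\le H\le\beta(1+G).\tag{2}$$

**Radial estimates.** Let $0<\delta<1$. By (A3) there is $t_\delta\in(0,1)$ such that

$$W(x,t\xi)\le(1+\delta)W(x,\xi)+\delta a(x)\qquad\text{for all }x,\ \xi\text{ and }t_\delta<t<1.\tag{3}$$

Put $\bar a=\int_Ya$. Testing $H(t\xi)$ with $t\psi$ gives $H(t\xi)\le(1+\delta)H(\xi)+\delta\bar a$. Replace $(t,\xi)$ by $(t/s,s\xi)$, where $t<s<1$, and take the lower limit as $s\uparrow1$:

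$$H(t\xi)\le(1+\delta)\widehat H(\xi)+\delta\bar a\qquad\text{for all }\xi\text{ and }t_\delta<t<1.\tag{4}$$

In particular, $\widehat H(\xi)=\lim_{t\uparrow1}H(t\xi)$.

**A cut-off.** Let $Y_\delta$ be the open cube concentric with $Y$ of volume $1-\delta$. Put $S=Y\setminus Y_\delta$, so that $|S|=\delta$. Fix $\theta\in C_c^\infty(Y;[0,1])$, depending on $\delta$, with $\theta=1$ on $Y_\delta$.

**Lemma 1.** *Let $v$ be piecewise affine on a bounded open set $A$, and let $\eta>0$. There are $v_\varepsilon\in v+W^{1,p}_0(A)$ with $v_\varepsilon\to v$ in $L^p$ and*
$$\limsup_{\varepsilon\to0}\int_AW(x/\varepsilon,\nabla v_\varepsilon)\,dx\le\int_A\big(H(\nabla v)+\eta\big)\,dx .$$

*Proof.* Treating the pieces separately, we may assume that $\nabla v=\xi$ is constant and that $H(\xi)<\infty$. Then $G(\xi)<\infty$ by (2). Choose $k$ and $\psi$ that attain (1) up to $\eta$, and extend $\psi$ periodically.

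Let $A_\varepsilon$ be the union of the cubes $k\varepsilon(z+Y)$, $z\in\mathbb Z^d$, contained in $A$. Set $v_\varepsilon(x)=v(x)+k\varepsilon\,\psi(x/(k\varepsilon))$ on $A_\varepsilon$, and $v_\varepsilon=v$ elsewhere. Then $\|v_\varepsilon-v\|_{L^p}=O(\varepsilon)$, and the energy of $v_\varepsilon$ is at most
$$|A|\,(H(\xi)+\eta)+\beta(1+G(\xi))\,|A\setminus A_\varepsilon|.$$
Since $A$ is bounded and open, $|A\setminus A_\varepsilon|\to0$. ∎

**Lemma 2.** *We have $\mathcal ZH=H$ on $\mathbb M$, and $H$ is continuous on $D$.*

*Proof.* Let $v\in\zeta y+W_0^{1,p}(Y)$ be piecewise affine on an open set $A\subset Y$. Replace $v$ on $A$ by the map $v_{1/k}$ of Lemma 1. After subtracting $\zeta y$, we obtain a competitor for $H(\zeta)$. Letting $k\to\infty$ and then $\eta\to0$ gives

$$H(\zeta)\le\int_AH(\nabla v)\,dy+\limsup_{k\to\infty}\int_{Y\setminus A}W(ky,\nabla v)\,dy.\tag{5}$$

The case $A=Y$ gives $H\le\mathcal ZH$. The choice $\phi=0$ gives $\mathcal ZH\le H$.

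Now let $B\subset D$ be a closed ball centred at $\xi_0$. By (A2), $M=\sup_{\mathbb R^d\times B}W$ is finite. Given $\delta$, take
$$v(y)=\zeta y+\theta(y)(\xi-\zeta)y,\qquad A=Y_\delta .$$
Then $\nabla v=\xi$ on $A$. If $\xi$ and $\zeta$ are close enough to $\xi_0$, then $\nabla v\in B$ on $Y$, and (5) gives $H(\zeta)\le H(\xi)+M\delta$. Exchanging $\xi$ and $\zeta$ gives $|H(\zeta)-H(\xi)|\le M\delta$, so $H$ is continuous at $\xi_0$. ∎

Consequently $\widehat H=H$ on $D$. On $\overline{\mathbb G}$, the function $\widehat H$ is the pointwise limit of the continuous functions $H(t\,\cdot)$. Outside $\overline{\mathbb G}$ it is infinite, by (2). In particular $\widehat H$ is Borel, so the integrals in the theorem make sense.

## 3. Proof of the lower bound (i)

We may assume that $\ell=\liminf_{\varepsilon\to0} I_\varepsilon(u_\varepsilon)$ is finite. Choose $\varepsilon_n\to0$ such that the maps $u_n=u_{\varepsilon_n}$ have finite energies tending to $\ell$. On $\Omega$ put
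$$e_n(x)=W(x/\varepsilon_n,\nabla u_n(x)),\qquad b_n(x)=1+a(x/\varepsilon_n)+e_n(x),$$
and extend both functions by zero. Since $a$ is periodic and locally integrable, $K=\sup_n\int b_n$ is finite.

By (A1) and the compact embedding, $u_n\to u$ uniformly. Set
$$\gamma_n=\varepsilon_n+\|u_n-u\|_{L^\infty},\qquad k_n=\lceil\sqrt{\gamma_n}/\varepsilon_n\rceil,\qquad\rho_n=k_n\varepsilon_n .$$
Then

$$k_n\to\infty,\qquad\rho_n\to0,\qquad\|u_n-u\|_{L^\infty}/\rho_n\to0.\tag{6}$$

Fix $\delta\in(0,1)$ and $t\in(t_\delta,1)$. Put $C_0=\beta(2+G(0)+1/\alpha)$ and $C=C_0+1$.

**Claim.** *If $u$ is differentiable at $x\in\Omega$, then $\nabla u(x)\in\overline{\mathbb G}$ and, for all large $n$,*

$$H(t\nabla u(x))\le\Lambda_n(x):=\int_Y\Big[e_n(x+\rho_ny)+C\big(\delta+\mathbf 1_S(y)\big)\,b_n(x+\rho_ny)\Big]dy.\tag{7}$$

The claim implies (i). Indeed, by Tonelli's theorem and translation invariance,
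$$\int_{\mathbb R^d}\Lambda_n\,dx=\int e_n\,dx+2C\delta\int b_n\,dx .$$
Fatou's lemma therefore gives $\int_\Omega H(t\nabla u)\,dx\le\ell+2CK\delta$. Let $t\uparrow1$, using Fatou's lemma again, and then let $\delta\to0$.

*Proof of the claim.* Let $\xi=\nabla u(x)$, and take $n$ so large that $x+\rho_n\overline Y\subset\Omega$. Define
$$w_n(y)=\frac{u_n(x+\rho_ny)-u(x)}{\rho_n}-\xi y,\qquad\Phi_n(y)=\nabla u_n(x+\rho_ny),\qquad\xi_n=\int_Y\Phi_n\,dy .$$
Write $\tilde e_n(y)=e_n(x+\rho_ny)$ and $\tilde b_n(y)=b_n(x+\rho_ny)$. Note that $\tilde b_n\ge1$ on $Y$.

By (6) and differentiability, $w_n\to0$ uniformly on $\overline Y$. Since $\nabla w_n=\Phi_n-\xi$, the divergence theorem gives $\xi_n-\xi=\int_{\partial Y}w_n\otimes\nu\to0$. By (A2) and Jensen's inequality,

$$\alpha G(\Phi_n)\le\tilde b_n,\qquad\alpha G(\xi_n)\le\int_Y\tilde b_n\,dy<\infty.\tag{8}$$

In particular $\xi\in\overline{\mathbb G}$. The value $G(\xi)$ may be infinite, which is why we introduced $\xi_n$.

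We test the cell formula with $\psi_n=t\theta w_n$. Consider the energy density
$$f_n(y)=W\big(x/\varepsilon_n+k_ny,\ t\xi+\nabla\psi_n(y)\big).$$
It suffices to show that $H(t\xi)\le\int_Yf_n\le\Lambda_n(x)$ for large $n$.

*First inequality.* Let $z_n\in[0,1)^d$ be the fractional part of $x/\varepsilon_n$, and extend $\psi_n$ periodically. Since $k_n$ is an integer, $f_n$ is $\mathbb Z^d$-periodic. Hence
$$\int_Yf_n(y)\,dy=\int_Yf_n(y-z_n/k_n)\,dy=\int_YW\big(k_ny,\ t\xi+\nabla\psi_n(y-z_n/k_n)\big)\,dy .$$
The cut-off $\theta$ has compact support in $Y$, and $z_n/k_n\to0$. So for large $n$ the map $\psi_n(\cdot-z_n/k_n)$ vanishes near $\partial Y$. By (1), the last integral is then at least $H(t\xi)$.

*Second inequality.* On $Y_\delta$ we have $t\xi+\nabla\psi_n=t\Phi_n$, so (3) gives
$$f_n\le\tilde e_n+\delta\tilde b_n\qquad\text{on }Y_\delta .$$
On $S$ we use the convex combination
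$$t\xi+\nabla\psi_n=t\theta\,\Phi_n+t(1-\theta)\,\xi_n+(1-t)R_n,$$
where
$$R_n=\frac t{1-t}\Big[(1-\theta)(\xi-\xi_n)+w_n\otimes\nabla\theta\Big].$$
Since $R_n\to0$ uniformly and $0\in D$, we have $G(R_n)\le G(0)+1$ for large $n$. By (A2), convexity and (8),
$$f_n\le\beta\big(2+G(0)+G(\Phi_n)+G(\xi_n)\big)\le C_0\Big(\tilde b_n+\int_Y\tilde b_n\Big)\qquad\text{on }S.$$
Integrating these two bounds and using $|S|=\delta$ gives $\int_Yf_n\le\Lambda_n(x)$. ∎

## 4. Proof of the upper bound (ii)

By Lemma 2, $\widehat{\mathcal ZH}=\widehat H$. For $v\in W^{1,p}(\Omega)$ let
$$F(v)=\inf\Big\{\limsup_{\varepsilon\to0}I_\varepsilon(v_\varepsilon):\ v_\varepsilon\in W^{1,p}(\Omega),\ v_\varepsilon\to v\text{ in }L^p\Big\}.$$

This infimum is attained, and $F$ is lower semicontinuous in $L^p$, by the usual diagonal argument. Namely, given $v^j\to v$ in $L^p$, choose families $v^j_\varepsilon$ and numbers $\varepsilon_j\downarrow0$ such that
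$$\|v^j_\varepsilon-v^j\|_{L^p}\le1/j,\qquad I_\varepsilon(v^j_\varepsilon)\le F(v^j)+1/j\qquad\text{for }\varepsilon\le\varepsilon_j .$$
Put $v_\varepsilon=v^j_\varepsilon$ for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. Then $v_\varepsilon\to v$ and $\limsup I_\varepsilon(v_\varepsilon)\le\limsup F(v^j)$, which gives both assertions.

It therefore suffices to prove $F(u)\le\int_\Omega\widehat H(\nabla u)\,dx$. We may assume that this integral is finite, so that $\nabla u\in\overline{\mathbb G}$ a.e. Fix $\delta\in(0,1)$ and $t\in(t_\delta,1)$, and put $v=tu$. Then $\nabla v\in D$ a.e., and $g=G(\nabla v)$ is integrable by (2) and (4).

We construct piecewise affine maps $\tilde v_j$ such that

$$\tilde v_j\to v\ \text{ in }L^p,\qquad\int_\Omega H(\nabla\tilde v_j)\,dx\to\int_\Omega H(\nabla v)\,dx.\tag{9}$$

This statement is invariant under translations of $\Omega$, so we may take $x_0=0$. Choose $\lambda_j\downarrow1$. Choose standard mollifiers $\varphi_j$ whose radii tend to zero and are smaller than $\operatorname{dist}(\overline\Omega,\mathbb R^d\setminus\lambda_j\Omega)$. For $f\in L^q(\Omega)$, $1\le q<\infty$, the averages
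$$T_jf(x)=\int f\Big(\frac{x-z}{\lambda_j}\Big)\varphi_j(z)\,dz$$
are smooth near $\overline\Omega$ and converge to $f$ in $L^q(\Omega)$.

The maps $v_j=\lambda_jT_jv$ have gradients $T_j\nabla v$, so $v_j\to v$ in $W^{1,p}(\Omega)$. By the first paragraph of Section 2, $\nabla v_j(\overline\Omega)$ is a compact subset of $D$. By Jensen's inequality, $G(\nabla v_j)\le T_jg$.

The piecewise affine interpolants of $v_j$ on uniform triangulations converge to $v_j$ in $W^{1,\infty}(\Omega)$ as the mesh tends to zero. Moreover, $G$ is uniformly continuous near $\nabla v_j(\overline\Omega)$. Hence a fine enough interpolant $\tilde v_j$ satisfies
$$\|\tilde v_j-v_j\|_{W^{1,\infty}}\le1/j,\qquad G(\nabla\tilde v_j)\le T_jg+1 .$$
By (2), $H(\nabla\tilde v_j)\le\beta(2+T_jg)$. Along a subsequence, $\nabla\tilde v_j\to\nabla v$ a.e., and the $L^1$-convergent sequence $T_jg$ has an integrable majorant. Since $H$ is continuous on $D$, dominated convergence proves (9).

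Lemma 1 gives $F(\tilde v_j)\le\int_\Omega H(\nabla\tilde v_j)\,dx$. By lower semicontinuity, (9) and (4),
$$F(tu)\le\int_\Omega H(t\nabla u)\,dx\le(1+\delta)\int_\Omega\widehat H(\nabla u)\,dx+\delta\bar a|\Omega| .$$
Let $t\uparrow1$, using lower semicontinuity once more, and then let $\delta\to0$. This completes the proof of the theorem. ∎

In particular, if $p>d$ and $\Omega$ is strongly star-shaped, then $I_\varepsilon$ $\Gamma$-converges on $W^{1,p}(\Omega)$, in the $L^p$ topology, to $\int_\Omega\widehat H(\nabla u)\,dx$. With Lemma 2 and the description of $\widehat H$ that follows it, this is [2, Corollary 2.2].

## 5. A by-product: the range $p>d-1$

The proof of the claim used uniform convergence only to obtain $\xi_n\to\xi$ and $\|w_n\otimes\nabla\theta\|_{L^\infty}\to0$. For $p>d-1$, the second property can be recovered with a cut-off that varies only across slices on which $w_n$ is small. This device appears, with spheres as slices, in Bella–Schäffner [4] and Ruf–Schäffner [13]. The latter also credit earlier work of Briane and Casado-Díaz.

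**Proposition.** *Part (i) holds for all $p>\max\{1,d-1\}$. Hence so does the $\Gamma$-convergence on strongly star-shaped domains.*

*Proof.* We may assume $d\ge2$. Follow Section 3, with $\|u_n-u\|_{L^p}$ in the definition of $\gamma_n$. Extending $u_n-u$ by zero, we have
$$\int_{\mathbb R^d}\int_Y\rho_n^{-p}\,|u_n-u|^p(x+\rho_ny)\,dy\,dx=\rho_n^{-p}\|u_n-u\|_{L^p}^p\to0 .$$
After passing to a subsequence, the inner integral tends to zero for a.e. $x$. Also, Sobolev maps are $L^p$-differentiable [15, Theorem 3.4.2]: for a.e. $x$,
$$\int_Y|u(x+\rho y)-u(x)-\rho\nabla u(x)y|^p\,dy=o(\rho^p).$$
Thus, for a.e. $x$, we have $w_n\to0$ in $L^p(Y)$. By Fatou's lemma, we also have $\liminf_n\Lambda_n(x)<\infty$ for a.e. $x$.

Fix a point with both properties. It suffices to prove (7) along a subsequence realizing $\liminf_n\Lambda_n(x)$. Along it, $w_n$ is bounded in $W^{1,p}(Y)$ by (A1). Hence $w_n\rightharpoonup0$ in $W^{1,p}(Y)$, and so $\xi_n\to\xi$.

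Write $Y_\delta=(2r,1-2r)^d$. Let $N_n(s)$ be the sum of the $L^\infty$ norms of $w_n$ on the $2d$ slices $Y\cap\{y_i=s\}$ and $Y\cap\{y_i=1-s\}$. On a $(d-1)$-dimensional unit cube, the Gagliardo–Nirenberg inequality reads
$$\|w\|_{L^\infty}\le C'\|w\|_{W^{1,p}}^{\kappa}\|w\|_{L^p}^{1-\kappa},\qquad\kappa=\frac{d-1}p<1 .$$
Applying it on a.e. slice and using Hölder's inequality gives
$$\mu_n:=\int_r^{2r}N_n(s)\,ds\le2d\,C'\|w_n\|_{W^{1,p}(Y)}^{\kappa}\|w_n\|_{L^p(Y)}^{1-\kappa}\to0 .$$
By Chebyshev's inequality, $J_n=\{s\in(r,2r):N_n(s)\le2\mu_n/r\}$ has measure at least $r/2$. Define
$$\theta_n(y)=\frac{\big|J_n\cap\big(0,\operatorname{dist}(y,\partial Y)\big)\big|}{|J_n|}.$$
This function is $(2/r)$-Lipschitz with values in $[0,1]$. It equals $1$ on $Y_\delta$ and vanishes within distance $r$ of $\partial Y$. Its gradient vanishes a.e. where $\operatorname{dist}(y,\partial Y)\notin J_n$. Therefore
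$$\|w_n\otimes\nabla\theta_n\|_{L^\infty}\le4\mu_n/r^2\to0 .$$
The rest of the proof of the claim now applies with $\theta_n$ in place of $\theta$. ∎
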